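\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}
\allowdisplaybreaks[2]

\newcommand{\nn}{\nonumber\\}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lm}{L_\mu}
\def\MSbar{\overline{\mathrm{MS}}}
\def\mMS{\overline{m}}
\DeclareMathOperator{\Li}{Li}

\title{\boldmath Three-loop QCD+QED on-shell renormalization with charged
leptons and arbitrary fermion masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine the on-shell mass and wave-function renormalization constants
through $\mathcal O(\alpha_s^m\alpha^n)$, $m+n=3$, for any number of quarks and
charged leptons with arbitrary charges and masses. The mixed corrections were
previously known for one massive quark, with all other quarks massless and no
leptons. We show that the general result consists of the published two-mass QCD
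coefficients and two further functions for each constant, and we obtain these
functions exactly in the mass ratios. The relation between the pole and
$\overline{\text{MS}}$ masses and the mass dependence of the
trace-anomaly-subtracted $\sigma$-mass follow at the same order.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Heavy-quark masses are now known with uncertainties of a few per mille, which is
also the size of their electromagnetic corrections. Conversions between mass
definitions, and the renormalization of amplitudes with external heavy quarks,
should therefore be carried out in QCD+QED. Both require the on-shell
renormalization constants of the quark mass and field.

In QCD with one massive flavour, these constants are known at one and two
loops~\cite{Tarrach,Gray,BGS}, at three loops~\cite{CS,MvR1,MvR2,MMPS} and,
partly numerically, at four loops~\cite{M4m,M4q}. A second mass was included at
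three loops in ref.~\cite{Bekavac}, and ref.~\cite{Fael} gives that result in
analytic form. The four-loop QCD mass relation with two masses has appeared
recently~\cite{Fael4}. The three-loop diagram with two different massive quark
loops was added to the QCD mass relation in ref.~\cite{HLP}.

The mixed three-loop QCD+QED corrections were computed by Chen, Han, Li and
Niggetiedt~\cite{Chen}. Their theory has a single non-zero mass and contains no
leptons. In nature every photon line is also screened by leptons, and the charm
quark and the $\tau$ lepton have about a third of the bottom-quark mass.

Neither restriction can be lifted by replacing colour factors in the two-mass
QCD results. Such replacement rules are known to fail at three loops for the
factor $C_F^2T_F$~\cite{Ajjath,Pati}. This factor merges two classes of
diagrams, according to whether the second gauge boson is exchanged on the open
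fermion line or inside the closed loop. The two classes have different weights
as soon as the fermions differ in charge or colour. Neither
refs.~\cite{Bekavac,Fael} nor ref.~\cite{Chen} separate them when both fermions
are massive.

In this paper we carry out this separation and obtain both renormalization
constants for an arbitrary spectrum. The external particle may be a quark or a
lepton, and the other fermions may be lighter or heavier. The result is
eq.~\eqref{eq:master}, with the functions given in eqs.~\eqref{eq:Vm},
\eqref{eq:Om} and~\eqref{eq:VQ}. It contains the constants of ref.~\cite{Chen}
as a special case. To our knowledge, the mass dependence of the mixed terms, and
the dependence of the heavy-quark wave-function constant on three masses, have
not been given before.

Our inputs are the QCD coefficients of refs.~\cite{MMPS,Bekavac,Fael}, the
massless limit of ref.~\cite{Chen}, and the two-loop vacuum
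polarization~\cite{KS,BFT,GHHS}. The one-loop kernels we use are familiar from
large-$n_f$ calculations~\cite{BB,BG}. The Mellin--Barnes treatment of massive
insertions follows the work on the muon anomalous magnetic moment in
refs.~\cite{FGR,AGR}.

Section~\ref{sec:method} fixes the notation, derives the colour and charge
decomposition, and reduces the missing functions to one-dimensional integrals.
Section~\ref{sec:results} contains the renormalization constants, the mass
relations and some numerical values. Section~\ref{sec:conclusion} is a summary.
The integrals are evaluated in appendices~\ref{app:mellin} and~\ref{app:soft},
and appendix~\ref{app:massless} treats massless external fermions.

\section{Preliminaries and method}
\label{sec:method}

\subsection{On-shell renormalization and QCD input}

We consider Dirac fermions $f$ with charges $e_f$ and pole masses $m_f\ge0$ in
$d=4-2\eps$ dimensions. One of them, $Q$, is the external particle and has pole
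mass $M>0$. Its bare mass and field are $Z_mM$ and $\sqrt{Z_Q}\,\psi$. The
constants $Z_m$ and $Z_Q$ are fixed by requiring the propagator of $\psi$ to
have a pole of unit residue at $\slashed p=M$. We write $X\in\{m,Q\}$ and
\begin{equation}
a_s=\frac{\alpha_s(\mu)}{\pi}\,,\qquad a_e=\frac{\alpha(\mu)}{\pi}\,,\qquad
x_f=\frac{m_f}{M}\,,\qquad \Lm=\ln\frac{\mu^2}{M^2}\,.
\end{equation}
Both couplings are defined in the $\MSbar$ scheme with all fermions active. The
$l$-loop coefficients of ref.~\cite{Chen} are $4^l$ times ours. As in that
paper, the gluon and the photon share one covariant gauge parameter.

For the QCD coefficients we use the notation of eq.~(4) of ref.~\cite{Fael}. In
a theory with $n_l$ massless quarks and $n_m$ quarks of pole mass $xM$, the
superscripts $F$, $A$, $L$ and $M$ stand for the factors $a_sC_F$, $a_sC_A$,
$a_sT_Fn_l$ and $a_sT_Fn_m$. Thus $Z_X^{FFM}(x)$ is the coefficient of
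$a_s^3C_F^2T_Fn_m$ in $Z_X$. All these coefficients are known
analytically~\cite{MMPS,Fael}. Since $Z_Q$ is infrared divergent, its expansion
in $\eps$ does not commute with $x\to0$. An argument $x=0$ will always mean a
strictly massless loop:
\begin{align}
Z_X^{FM}(0)&=Z_X^{FL}\,, & Z_X^{FFM}(0)&=Z_X^{FFL}\,,\nn
Z_X^{FAM}(0)&=Z_X^{FAL}\,, & Z_X^{FML}(0)&=2Z_X^{FLL}\,.
\end{align}

\subsection{Colour and charge factors}
\label{sec:colour}

Let $(C_f,T_f,N_f)$ equal $(C_F,T_F,N_c)$ for a quark and $(0,0,1)$ for a
lepton, and define
\begin{align}
c_f&=a_sC_f+a_ee_f^2\,,\nn
b_f&=a_s^2\,C_QT_f+a_e^2\,e_Q^2\,N_fe_f^2\,,\nn
b_{fg}&=a_s^3\,C_QT_fT_g+a_e^3\,e_Q^2\,N_fe_f^2\,N_ge_g^2\,.
\end{align}
We now show that through three loops
\begin{align}\label{eq:master}
Z_X={}&1+c_QZ_X^F+c_Q^2Z_X^{FF}+c_Q^3Z_X^{FFF}\nn
&+a_s^2C_QC_A\Big[Z_X^{FA}+c_QZ_X^{FFA}+a_sC_AZ_X^{FAA}
  +a_s\sum_fT_fZ_X^{FAM}(x_f)\Big]\nn
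&+\sum_fb_f\Big[Z_X^{FM}(x_f)+c_QZ_X^{FFM}(x_f)+(c_f-c_Q)\,V_X(x_f)\Big]\nn
&+\sum_{f,g}b_{fg}\Big[Z_X^{FML}(x_f)-Z_X^{FLL}+\Omega_X(x_f,x_g)\Big]\,.
\end{align}
The sums run over all fermions, including $Q$. The functions $V_X$ and
$\Omega_X$ do not depend on charges or colours and are defined in
eq.~\eqref{eq:VOdef}.

Combine the generators and couplings into
$\mathbf T_f^A=(\sqrt{a_s}\,T^a,\sqrt{a_e}\,e_f)$. Gluons and photons then form
a single gauge field, and each graph is a kinematic integral times a group
factor. Deleting the open fermion line splits a graph into connected pieces,
which we call webs. Reorder the generators on the open line until those of each
web are adjacent. A commutator term has one generator fewer on the line, so this
procedure terminates. It writes the group factor as a sum of products of web
factors, with coefficients that depend only on the graph. Each web factor is a
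multiple of the unit matrix by Schur's lemma.

Within a web, a photon can be connected to other bosons only through a closed
fermion loop. Tadpoles vanish, so there are three cases.
\begin{enumerate}
\item A loop with two vertices does not mix gluons with photons. It multiplies a
gluon line by $a_sT_f$ and a photon line by $a_eN_fe_f^2$.
\item For a loop with three vertices, charge conjugation leaves only the
antisymmetric part of the trace. This is proportional to $T_ff^{abc}$, so all
three bosons are gluons.
\item A loop with four vertices, together with the two vertices needed on the
open line, exhausts the three-loop order. The graph is then the one-loop graph
with a two-loop polarization inserted. The boson inside the loop gives a factor
$c_f$, or $c_f-a_sC_A/2$ in the crossed correction to a gluon line.
\end{enumerate}
Hence the webs without structure constants give $c_Q$, $b_f$, $b_fc_f$ and
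$b_{fg}$. All other terms contain no photon. They are the same multiples of
$a_s^2C_QC_A$, $a_s^3C_QC_A^2$ and $a_s^3C_QC_AT_f$ as in QCD. The products of
these seven factors of degree at most three are exactly the structures in
eq.~\eqref{eq:master}.

Renormalization preserves this form. The mass counterterms have it by induction.
The coupling counterterms multiply a boson line by powers of $a_sC_A$ and by the
factors in cases 1 and 3.

The coefficient of each structure depends only on $\eps$, $\Lm$, the gauge
parameter and the mass ratios of the closed loops. We may therefore read it off
in pure QCD, where $c_f=c_Q$. This fixes every coefficient with two exceptions:
it gives only the sum $Z_X^{FFM}$ of the coefficients of $b_fc_Q$ and $b_fc_f$,
and it gives the coefficient of $b_{fg}$ only for special pairs of masses.

Both missing terms are corrections to the boson line of the one-loop graph. Let
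$P_l^f$ be the $l$-loop QED vacuum polarization of a fermion with unit charge
and pole mass $m_f$, including its $\MSbar$ charge counterterm. It is normalized
so that the transverse propagator is multiplied by
$1/(1-a_eP_1^f-a_e^2P_2^f-\dots)$. Let $P_l^0$ be its massless version and
$D_l^f=P_l^f-P_l^0$. Denote by $I_X[P]$ the one-loop contribution to $Z_X$, per
unit $c_Q$, of a transverse propagator multiplied by $P$.

The factor $b_fc_f$ arises from case 3, from the mass counterterm of $f$, and
from the two-loop charge counterterm. These add up to $I_X[P_2^f]$. In the same
way $b_{fg}$ multiplies $I_X[P_1^fP_1^g]$. We now use
\begin{equation}
P_1^fP_1^g=P_1^fP_1^0+P_1^0P_1^g-(P_1^0)^2+D_1^fD_1^g\,,
\end{equation}
together with $Z_X^{FML}(x_f)=2I_X[P_1^fP_1^0]$, $Z_X^{FLL}=I_X[(P_1^0)^2]$ and
$b_{fg}=b_{gf}$. This proves eq.~\eqref{eq:master}, with
\begin{equation}\label{eq:VOdef}
V_X(x_f)=I_X[P_2^f]=V_X(0)+I_X[D_2^f]\,,\qquad
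\Omega_X(x_f,x_g)=I_X[D_1^fD_1^g]\,.
\end{equation}
In particular, $\Omega_X$ vanishes if either fermion is massless.

\subsection{Reduction to one-dimensional integrals}
\label{sec:kernels}

Let $k$ be the Euclidean boson momentum and $t=k^2/M^2$. After the angular
integration,
\begin{equation}
I_X[P]=e^{\eps\Lm}\int_0^\infty\frac{\dd t}{t}\,t^{-\eps}\,w_X(t)\,P(t)\,.
\end{equation}
By the Ward identity, the $k^\mu k^\nu$ part of the propagator does not
contribute to $w_m$ and adds a constant to $w_Q$. For $P=t^{-u}$ this constant
gives a scaleless integral, so we may use Feynman gauge. With $s=u+\eps$ and
$\mu=M$, one Feynman parameter gives the mass shift
\begin{equation}\label{eq:dm}
\delta m(\slashed p)=\frac{e^{\gamma_E\eps}\,\Gamma(s)}{4\,\Gamma(1+u)}
\int_0^1\dd y\,(1-y)^u\,
\frac{d\,M-(d-2)(1-y)\slashed p}{\big[y-y(1-y)p^2/M^2\big]^{s}}\,.
\end{equation}
Evaluating $-\delta m/M$ and $\partial\,\delta m/\partial\slashed p$ at
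$\slashed p=M$, we find $I_X[t^{-u}]=e^{\eps\Lm}K_X(s)$ with
\begin{equation}\label{eq:K}
K_m(s)=-\frac{3-2\eps}{2}\,e^{\gamma_E\eps}\,
\frac{(1-s)\,\Gamma(s)\,\Gamma(1-2s)}{\Gamma(3-s-\eps)}\,,\qquad
K_Q(s)=(1-\eps+s)\,K_m(s)\,.
\end{equation}
For $0<\mathrm{Re}\,s<1/2$ these are the Mellin transforms of $w_m$ and of
$w_Q-w_0$, where $w_0=w_Q(0)$.

The constant $w_0$ is needed because a massive insertion introduces a scale. For
$k\to0$ the integrand of $Z_Q$ is eikonal. Per unit squared coupling it equals
$-(1-\cos^2\theta)/[k^4(\cos\theta-i0)^2]$, and the $d$-dimensional angular
average of $(\cos\theta-i0)^{-2}$ is $2-d$. Including the measure, and inverting
the second relation in eq.~\eqref{eq:K}, we obtain
\begin{equation}\label{eq:wQ}
w_0=\frac{(3-2\eps)\,e^{\gamma_E\eps}}{4\,\Gamma(2-\eps)}\,,\qquad
w_Q(t)=w_0+\Big(1-\eps+t\frac{\dd}{\dd t}\Big)w_m(t)\,.
\end{equation}
At $\eps=0$, an integration by parts in eq.~\eqref{eq:dm} gives
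\begin{equation}\label{eq:wm}
w_m=-\tfrac14\,y\,(2+y)\,,\qquad t=\frac{y^2}{1-y}\,.
\end{equation}

Now let $D$ be $D_l^f$ or $D_1^fD_1^g$. It is finite as $\eps\to0$. It grows
logarithmically at small $t$ and, up to logarithms, falls at least as $1/t$ at
large $t$. The kernel $w_m$ is bounded and is $\mathcal O(\sqrt t)$ at small
$t$. Hence $I_m[D]$ is finite and can be computed in four dimensions, where $D$
depends only on the ratios $t/x_f^2$. Inserting eq.~\eqref{eq:wQ} and
integrating by parts gives, up to $\mathcal O(\eps)$,
\begin{equation}\label{eq:IQ}
I_Q[D]=\cS[D]+\Big(1+\frac12\sum_fx_f\frac{\partial}{\partial x_f}\Big)I_m[D]\,,
\qquad
\cS[D]=w_0\int_0^\infty\frac{\dd k^2}{k^2}\Big(\frac{\mu^2}{k^2}\Big)^{\eps}D\,.
\end{equation}
The soft term $\cS[D]$ is a vacuum integral that converges for small negative
$\eps$. It does not depend on $M$, and it contains all poles of $I_Q[D]$.

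It remains to represent $D_l$. Put $\tau=k^2/m_f^2$ and $\eps=0$. The
once-subtracted dispersion relation reads
\begin{equation}
P_l(\tau)-P_l(0)=\int_0^1\frac{\dd z}{z}\,\rho_l(z)\,\frac{z\tau}{4+z\tau}\,,
\end{equation}
where $4m_f^2/z$ is the squared invariant mass of the cut. Define $N_l(u)$ by
\begin{equation}\label{eq:Ndef}
\int_0^1\dd z\,z^{u-1}\,3\rho_l(z)=\cB(u)\,N_l(u)\,,\qquad
\cB(u)=\frac{\sqrt\pi\,\Gamma(u)}{\Gamma(u+\frac12)}\,.
\end{equation}
The dispersion relation is then a Mellin--Barnes integral along a line
$0<\mathrm{Re}\,u<1$. Its residue at $u=0$ is the large-$\tau$ limit
$P_l^0-P_l(0)$. Moving the contour across this pole gives
\begin{equation}\label{eq:DMB}
D_l(\tau)=\int_{\mathrm{Re}\,u=-1/4}\frac{\dd u}{2\pi i}\,\widehat D_l(u)\,\tau^u\,,
\qquad
\widehat D_l(u)=\frac{\pi}{\sin\pi u}\,\frac{\cB(u)N_l(u)}{3\cdot4^u}\,.
\end{equation}
By the duplication and reflection formulae, eq.~\eqref{eq:K} at $\eps=0$ can be
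written as $K_m(-u)=3\pi\,4^u/[2u(u+2)\,\cB(u)\sin\pi u]$. The factor $\cB(u)$
cancels, and
\begin{equation}\label{eq:Delta}
\Delta_l(x)\equiv I_m[D_l]=\int_{\mathrm{Re}\,u=-1/4}\frac{\dd u}{2\pi i}
\Big(\frac{\pi}{\sin\pi u}\Big)^2\frac{N_l(u)}{2u(u+2)}\,x^{-2u}\,.
\end{equation}

At one loop $3\rho_1=(1+z/2)\sqrt{1-z}$, so that $N_1=3(u+1)/[(2u+1)(2u+3)]$.
Equation~\eqref{eq:Delta} then gives
\begin{equation}
\Delta_1(x)=-\frac{\pi^2}{4}x+\frac32x^2-\frac{\pi^2}{4}x^3+\dots\,,
\end{equation}
in agreement with the known two-loop function $Z_m^{FM}(x)-Z_m^{FL}$
of ref.~\cite{Gray}.

At two loops $\rho_2$ is the K\"all\'en--Sabry function. In
appendix~\ref{app:mellin} we derive
\begin{align}\label{eq:N2}
N_2(u)={}&\frac{3u+8}{2(u+2)}\,Y(u)+\frac{2(3u+2)}{u(u+2)(2u+1)}\,J(u)\nn
&-\frac{4}{3(2u+1)^2}+\frac{35}{9(2u+1)}-\frac{2}{u+1}
+\frac{2}{3(u+2)^2}+\frac{1}{18(u+2)}\,,
\end{align}
where
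\begin{align}\label{eq:YJ}
Y(u)&=\frac{U(u)}{u\,\cB(u)}\,,\qquad
U(u)=\frac{\pi^2}{2}-\sum_{n=1}^\infty\frac{\cB(u+n)}{u+n}\,,\nn
J(u)&=\tfrac12\big[\psi(u+\tfrac12)-\psi(\tfrac12)\big]
-\tfrac32\big[\psi(u+1)-\psi(1)\big]\,.
\end{align}

\section{Results up to three loops for an arbitrary spectrum}
\label{sec:results}

For an external quark, the coefficients $Z_X^{(i,j)}$ of $a_s^ia_e^j$ in the
mixed three-loop terms of eq.~\eqref{eq:master} are
\begin{align}\label{eq:mixed}
Z_X^{(2,1)}={}&e_Q^2C_F\big(3C_FZ_X^{FFF}+C_AZ_X^{FFA}\big)\nn
&+C_FT_F\sum_q\Big[e_Q^2Z_X^{FFM}(x_q)+(e_q^2-e_Q^2)V_X(x_q)\Big]\,,\nn
Z_X^{(1,2)}={}&3e_Q^4C_FZ_X^{FFF}+e_Q^2C_FN_c\sum_qe_q^2Z_X^{FFM}(x_q)\nn
&+e_Q^2C_F\sum_\ell e_\ell^2\Big[Z_X^{FFM}(x_\ell)-V_X(x_\ell)\Big]\,.
\end{align}
Here $q$ runs over all quarks and $\ell$ over all leptons. We now give $V_X$ and
$\Omega_X$, using the constant
\begin{equation}
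B_4=16\Li_4\!\big(\tfrac12\big)+\frac23\ln^22\,\big(\ln^22-\pi^2\big)
-\frac{13}{180}\pi^4\,.
\end{equation}

\subsection{On-shell mass renormalization constant $Z_m$}

Equations~\eqref{eq:VOdef} and~\eqref{eq:Delta} give
\begin{align}\label{eq:Vm}
V_m(x)={}&-\frac{1}{16\eps^2}+\frac1\eps\Big(\frac{15}{64}-\frac{\zeta_3}{4}\Big)
+v(x)\,,\nn
v(x)={}&\frac{827}{384}+\frac{\pi^2}{16}-\frac{\pi^4}{240}-\frac{11}{8}\zeta_3
+\Big(\frac{61}{64}-\frac34\zeta_3\Big)\Lm+\frac{3}{32}\Lm^2+\Delta_2(x)\,.
\end{align}
The value $V_m(0)$ is $1/32$ times the coefficient of $e_q^2n_qC_F$ in
$Z_{m,3}^{(2,1)}$ of ref.~\cite{Chen}. The whole mass dependence lies in
$\Delta_2(x)$, which eqs.~\eqref{eq:Delta} and~\eqref{eq:N2} give as an
exponentially convergent integral for every $x>0$.

Closing the contour to the left gives a series that converges for $x\le1$. With
$l_x=\ln x$ it begins
\begin{align}\label{eq:small}
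\Delta_2(x)={}&\pi^2\Big(\frac{13\pi}{18}+\frac{16}{9}\ln2-\frac{79}{27}\Big)x
+\Big(\frac92l_x-\frac94\Big)x^2+\pi^2\Big(\frac{7\pi}{12}-\frac{10}{9}\Big)x^3\nn
&+\Big[l_x^3-\frac{25}{8}l_x^2+\Big(\frac{17}{3}+\frac{\pi^2}{2}-\zeta_3\Big)l_x
-\frac{3023}{576}-\frac{25}{48}\pi^2+\frac{11}{3}\zeta_3
-\frac{\pi^4}{90}+\frac{B_4}{6}\Big]x^4\nn
&+\pi^2\Big(\frac{3\pi}{80}-\frac{11}{25}\Big)x^5+\mathcal O(x^6l_x^2)\,.
\end{align}
Closing it to the right gives a series that converges for $x\ge1$,
\begin{align}\label{eq:large}
\Delta_2(x)={}&-\frac38l_x^2+\frac{3\zeta_3-1}{2}\,l_x+\frac{29}{64}
-\frac{\pi^2}{16}-\frac{13}{32}\zeta_3+\frac{\pi^4}{60}-\frac{B_4}{4}\nn
&+\Big(\frac{41}{81}l_x+\frac{235}{243}-\frac{77}{144}\zeta_3\Big)\frac{1}{x^2}
+\Big(\frac{449}{2400}l_x+\frac{1977}{8000}-\frac{147}{1024}\zeta_3\Big)\frac1{x^4}
+\mathcal O\Big(\frac{l_x}{x^6}\Big)\,.
\end{align}
Appendix~\ref{app:mellin} proves the convergence and gives recurrences that
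generate all further terms.

The second function follows from eq.~\eqref{eq:wm}:
\begin{align}\label{eq:Om}
\Omega_m(x_f,x_g)&=-\frac14\int_0^1\dd y\,\frac{4-y^2}{1-y}\,
D_1\Big(\frac{y^2}{(1-y)x_f^2}\Big)\,D_1\Big(\frac{y^2}{(1-y)x_g^2}\Big)\,,\nn
D_1(\tau)&=\frac13\Big[\frac4\tau+\Big(1-\frac2\tau\Big)\kappa
\ln\frac{\kappa+1}{\kappa-1}-\ln\tau\Big]\,,\qquad \kappa=\sqrt{1+4/\tau}\,.
\end{align}
This is the double-bubble contribution treated for the QCD pole mass in
ref.~\cite{HLP}.

\subsection{On-shell wave-function renormalization constant $Z_Q$}

For non-zero loop masses, eq.~\eqref{eq:IQ} gives
\begin{align}\label{eq:VQ}
V_Q(x_f)&=V_Q(0)+\cS[D_2^f]+\Delta_2(x_f)+\frac{x_f}{2}\,\Delta_2'(x_f)\,,\nn
\Omega_Q(x_f,x_g)&=\cS[D_1^fD_1^g]
+\Big(1+\frac{x_f}{2}\frac{\partial}{\partial x_f}
+\frac{x_g}{2}\frac{\partial}{\partial x_g}\Big)\Omega_m(x_f,x_g)\,.
\end{align}
The remaining terms are derived in appendix~\ref{app:soft}. Those in $V_Q$ are
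\begin{align}
V_Q(0)={}&-\frac{1}{16\eps^2}+\frac1\eps\Big(\frac{19}{64}-\frac{\zeta_3}{4}\Big)
+\frac{1103}{384}+\frac{\pi^2}{16}-\frac{\pi^4}{240}-\frac{15}{8}\zeta_3\nn
&+\Big(\frac{73}{64}-\frac34\zeta_3\Big)\Lm+\frac{3}{32}\Lm^2\,,\label{eq:VQ0}\\
\cS[D_2^f]={}&\Big(\frac{\mu^2}{m_f^2}\Big)^{3\eps}
\Big[\frac{1}{16\eps^2}+\frac1\eps\Big(\frac{7}{16}+\frac{\zeta_3}{4}\Big)
-\frac{113}{96}+\frac{\pi^2}{64}+\frac{53}{32}\zeta_3-\frac{\pi^4}{80}
+\frac{B_4}{4}\Big]\,.\label{eq:S2}
\end{align}
For $\Omega_Q$, order the masses so that $r=m_f/m_g\le1$ and put $l_r=\ln r$.
Then
\begin{align}\label{eq:S11}
\cS[D_1^fD_1^g]={}&\Big(\frac{\mu^2}{m_fm_g}\Big)^{3\eps}
\Big\{-\frac{1}{36\eps^3}+\frac{1}{27\eps^2}
+\frac1\eps\Big(\frac{5}{324}-\frac{\pi^2}{144}+\frac{l_r^2}{24}\Big)\nn
&-\frac{1817}{3888}+\frac{\pi^2}{108}+\frac{5}{36}\zeta_3
-\frac{59}{288}l_r^2-\frac{l_r^3}{18}-\frac{H_+}{3}
+\frac{(1+r^2)(5+22r^2+5r^4)}{192\,r^3}\,H_-\nn
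&-\frac{5}{192}\Big[r^2(l_r^2+2l_r+2)+\frac{l_r^2-2l_r+2}{r^2}\Big]\Big\}\,,
\end{align}
where $H_\pm=\frac12[h(r)\pm h(-r)]$ and
\begin{equation}
h(\pm r)=2\Li_3(\pm r)-2\,l_r\Li_2(\pm r)-l_r^2\ln(1\mp r)\,.
\end{equation}

These expressions can be compared with independent three-loop calculations in
several limits.
\begin{enumerate}
\item Equation~\eqref{eq:VQ0}, multiplied by $32$, is the coefficient of
$e_q^2n_qC_F$ in $Z_{Q,3}^{(2,1)}$ of ref.~\cite{Chen}.\footnote{Equation
\eqref{eq:master} exposes two misprints in the appendices of that paper. In the
$e_Q^2n_lC_F$ part of $Z_{Q,3}^{(2,1)}$, the term $\frac{128}{9}\pi^2\log2$
should be $\frac{128}{9}\pi^2\log^22$. In $Z_{\mMS,3}^{(1,2)}$, an overall
factor $C_F$ and the flavour multiplicities are missing.}
\item At $x_f=x_g=1$, $\Omega_Q$ must equal $Z_Q^{FHH}-Z_Q^{FHL}+Z_Q^{FLL}$,
where the superscript $H$ denotes a loop of mass $M$. The three poles of
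eq.~\eqref{eq:S11} agree with this combination of the results in
ref.~\cite{Chen}.
\item The vacuum integrals in $\cS$ also occur in the ghost self-energy of
ref.~\cite{GHHS}. With the coefficients in eqs.~(2.7) and~(2.8) of that paper,
and with $\mu=m_f=m_g$, we must have
\begin{align}
\cS[D_2]&=\cS[D_1]\,e^{\gamma_E\eps}\Gamma(\eps)
\Big[\frac{C_{hg}|_{C_F}}{C_h}+\frac{\eps(3-2\eps)}{1-2\eps}\Big]\,,\nn
\cS[D_1^2]&=-2(2-\eps)\,e^{3\gamma_E\eps}\Gamma^3(\eps)\,(C_{hh}-C_{hl})\,.
\end{align}
The last term in the first line converts the bare mass to the pole mass, and
$\cS[D_1]$ is given in eq.~\eqref{eq:S1}. Both relations hold, including the
finite parts.
\end{enumerate}

\subsection{Relation between the $\MSbar$ and on-shell masses}

The argument of section~\ref{sec:colour} applies equally to the $\MSbar$ mass
renormalization constant, and hence to $z_m=\mMS_Q(\mu)/M$. The structures
$b_fc_f$ and $b_{fg}$ are not products of lower-order ones. Dividing by the
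$\MSbar$ constant therefore only removes the poles from their coefficients. It
follows that $z_m$ is given by eq.~\eqref{eq:master} with
\begin{equation}\label{eq:zm}
Z_X^{\cdots}\to z_m^{\cdots}\,,\qquad V_X\to v\,,\qquad\Omega_X\to\Omega_m\,,
\end{equation}
where $z_m^{\cdots}$ are the finite QCD coefficients of
refs.~\cite{Bekavac,Fael}.

For $m_f\gg M$, eq.~\eqref{eq:large} shows that
\begin{equation}
v(x_f)-\Big(\frac14\ln\frac{\mu^2}{m_f^2}+\frac{15}{16}\Big)\Big(1+\frac34\Lm\Big)
\end{equation}
becomes independent of $M$. This is required by decoupling, since the
subtracted term is the two-loop matching coefficient of the coupling times the
one-loop mass relation.

\subsection{$\sigma$-mass with several massive fermions}

The $\sigma$-mass~\cite{sigma1,sigma2} is what remains of the pole mass after
the trace-anomaly contribution is removed. With several massive fermions, the
trace contains one mass operator for each of them~\cite{sigma1}. We therefore
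take
\begin{equation}
m_\sigma=\sum_f\sigma_f\,,\qquad
\sigma_f=\mMS_f\,\frac{\partial M}{\partial\mMS_f}\,,
\end{equation}
where $M$ is regarded as a function of $\mu$, the couplings and the $\MSbar$
masses.

Let $\beta_i=\dd\ln a_i/\dd\ln\mu^2$ and $\gamma_f=\dd\ln\mMS_f/\dd\ln\mu^2$.
Dimensional analysis gives $M=m_\sigma+\mu\,\partial_\mu M$. Scale independence
gives $\frac12\mu\,\partial_\mu M+\sum_i\beta_ia_i\partial_{a_i}M
+\sum_f\gamma_f\sigma_f=0$. Eliminating $\partial_\mu M$, we find
\begin{equation}\label{eq:sigma}
\frac{m_\sigma}{M}=\frac{1}{1-2\gamma_Q}\Big[1
+2\sum_{i=s,e}\beta_i\frac{\partial\ln M}{\partial\ln a_i}
+2\sum_{f\ne Q}(\gamma_f-\gamma_Q)\frac{\partial\ln M}{\partial\ln\mMS_f}\Big]\,.
\end{equation}
Without the last sum this is the formula of refs.~\cite{sigma2,Chen}. That sum
vanishes in pure QCD and in any theory with a single mass.

The masses of the other fermions first enter $\ln M$ at two loops, through
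$-\sum_{f\ne Q}b_f\Delta_1(x_f)$. At lowest order $\gamma_f=-\frac34c_f$,
$\beta_s=a_s(\frac13\sum_fT_f-\frac{11}{12}C_A)$ and
$\beta_e=\frac13a_e\sum_fN_fe_f^2$. Through three loops, these masses therefore
change $m_\sigma/M$ by
\begin{equation}
\sum_{f\ne Q}\Big[\frac32(c_f-c_Q)\,b_f\,x_f\Delta_1'(x_f)
-4\big(\beta_s\,a_s^2C_QT_f+\beta_e\,a_e^2e_Q^2N_fe_f^2\big)\Delta_1(x_f)\Big]\,.
\end{equation}
Each derivative in eq.~\eqref{eq:sigma} is multiplied by an anomalous dimension.
Hence eq.~\eqref{eq:zm} also determines the dependence of $m_\sigma/M$ on the
other masses at four loops.

\subsection{Numerical size of the new terms}

We illustrate the results at $\mu=M$, where $v(0)=0.712$. For the charm loop in
the bottom-quark mass we take $x_c=0.3$. Equation~\eqref{eq:small} gives
$\Delta_2(0.3)\simeq1.00$, and ref.~\cite{Bekavac} lists $z_m^{FFM}(0)=0.842$
and $z_m^{FFM}(0.3)=1.64$. By eq.~\eqref{eq:mixed}, the charm contribution to
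$z_m$ at order $a_s^2a_e$ is $C_FT_F$ times
\begin{equation}
\frac19\,z_m^{FFM}(x_c)+\frac13\,v(x_c)\simeq
\begin{cases}0.33\,,&x_c=0\,,\\ 0.75\,,&x_c=0.3\,.\end{cases}
\end{equation}
The massless approximation thus misses more than half of this term. The
combination $z_m^{FFM}-v$, which multiplies a lepton loop at order $a_sa_e^2$,
changes sign over the same range, from $0.13$ to about $-0.07$.

In absolute terms the effects are small. For $M=4.8$~GeV, $\alpha_s=0.215$ and
$\alpha=1/133$, the above change in the charm term raises $\mMS_b(M)$ by about
$15$~keV. For the top quark, with $M=172.6$~GeV and $\alpha=1/128$, the three
leptons raise $\mMS_t(M)$ by about $2.2$~MeV, almost entirely through the
two-loop term. This is comparable to the mixed three-loop shift of $3.8$~MeV
quoted in ref.~\cite{Chen}, so the leptons should be kept whenever that shift
is.

\section{Conclusion}
\label{sec:conclusion}

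We have extended the three-loop on-shell renormalization of QCD+QED from a
theory with one massive quark to an arbitrary set of quarks and charged leptons.
The mass and wave-function constants are given by eq.~\eqref{eq:master}, exactly
in all mass ratios. The main new ingredient is $\Delta_2(x)$, which separates
the two classes of diagrams that QCD merges in the colour factor $C_F^2T_F$. We
have given it as a one-dimensional integral and as convergent series covering
all $x$. The wave-function constant follows from the same functions and from
vacuum integrals, through eq.~\eqref{eq:IQ}.

The $\MSbar$ mass relation and the $\sigma$-mass are thereby known at three
loops for the physical fermion spectrum. The new terms lie well below the
present uncertainties of the quark masses. Weak interactions, non-perturbative
effects in light-quark loops and the mixed four-loop terms are not included.

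\appendix

\section{Results for the Mellin transform of the two-loop spectral function}
\label{app:mellin}

All-order expansions of the two-loop polarization were obtained in
ref.~\cite{BFT}, and the Mellin transform of its spectral function was studied
in ref.~\cite{CGR}. Here we derive the form~\eqref{eq:N2} directly. Put
\begin{equation}
\beta=\sqrt{1-z}\,,\qquad \eta=\ln\frac{1+\beta}{1-\beta}\,,\qquad
\lambda=\ln(1-z)-\frac32\ln\frac z4\,.
\end{equation}
In these variables the result of ref.~\cite{KS} is
\begin{align}
3\rho_2&=\frac{4-z^2}{2}\,\Phi-(2-z-z^2)\,\frac{\lambda}{\beta}
+\frac{48-8z-7z^2}{16}\,\eta+\frac{3(2+z-3z^2)}{8\beta}\,,\label{eq:rho2}\\
\Phi&=2\Li_2(e^{-\eta})+\Li_2(e^{-2\eta})-\eta\big(\lambda-\tfrac32\eta\big)\,.
\end{align}
We have $\lambda-\frac32\eta=2\ln(1-e^{-\eta})+\ln(1+e^{-\eta})$, and hence
$\dd\Phi=\lambda\,\dd\eta-\eta\,\dd\lambda$. It follows that
\begin{equation}\label{eq:dPhi}
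z\frac{\dd\eta}{\dd z}=-\frac1\beta\,,\qquad
z\frac{\dd\Phi}{\dd z}=-\frac\lambda\beta+\Big(\frac{z}{1-z}+\frac32\Big)\eta\,,
\qquad \Phi\big|_{z=1}=\frac{\pi^2}{2}\,.
\end{equation}

Write $\langle F\rangle_u=\int_0^1\dd z\,z^{u-1}F$. The four transforms we need
are
\begin{equation}
\Big\langle\frac1\beta\Big\rangle_u=\cB\,,\qquad
\Big\langle\frac\lambda\beta\Big\rangle_u=\cB\Big(J+\frac{3}{2u}\Big)\,,\qquad
\langle\eta\rangle_u=\frac{\cB}{u}\,,\qquad
\langle\Phi\rangle_u=\frac{U+\cB J}{u}\,.
\end{equation}
The first two are Euler's beta integral and its derivatives. The last two follow
by parts from eq.~\eqref{eq:dPhi}, with $z/(1-z)$ expanded as a geometric
series. The powers of $z$ in eq.~\eqref{eq:rho2} shift $u$, and the shifts are
removed with
\begin{align}\label{eq:rec}
\cB(u+1)&=\frac{2u}{2u+1}\,\cB(u)\,,\qquad
J(u+1)=J(u)+\frac{1}{2u+1}-\frac{3}{2(u+1)}\,,\nn
(u+1)\,Y(u+1)&=\big(u+\tfrac12\big)Y(u)+\frac{1}{u+1}\,.
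\end{align}

Let $q_n=\cB(u+n)/\cB(u)$. In $N_2$, the coefficient of $Y$ is $2-u/[2(u+2)]$
and the coefficient of $J$ is $2/u-q_2/[2(u+2)]-2+q_1+q_2$. The rational
remainder is
\begin{align}
&\frac34+q_1\Big[\frac{1}{2u+1}-\frac{u+3}{2(u+1)(u+2)}+\frac38\Big]\nn
&+q_2\Big[\frac{2u+3}{2(u+2)}\Big(\frac{1}{2u+1}+\frac{1}{2u+3}
-\frac{3}{2(u+1)}\Big)+\frac{1}{4(u+2)^2}-\frac{7}{16(u+2)}-\frac98\Big]\,.
\end{align}
Partial fractions now give eq.~\eqref{eq:N2}. As a check, $\cB N_2/(3\cdot4^u)$
takes the values $41/162$ and $449/10800$ at $u=1$ and $u=2$. These are the
known low-momentum coefficients of the two-loop polarization~\cite{BFT}.

\paragraph{Convergence.}
Consider the lines $\mathrm{Re}\,u\in-\frac14+\mathbb Z$. By Stirling's formula
and the reflection formula, $\cB(u)$ and $1/[u\cB(u)]$ are
$\mathcal O(|u|^{-1/2})$ and $J(u)$ is $\mathcal O(\ln|u|)$, uniformly on these
lines. The sum in eq.~\eqref{eq:YJ} is then uniformly bounded, so
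$N_2=\mathcal O(|u|^{-1/2})$. The factor $(\pi/\sin\pi u)^2$ is periodic and
decays exponentially with $|\mathrm{Im}\,u|$. If the contour in
eq.~\eqref{eq:Delta} is shifted by $n$ units, to the left for $x\le1$ or to the
right for $x\ge1$, the remaining integral is therefore $\mathcal O(n^{-5/2})$.
Hence both residue series converge to $\Delta_2$.

\paragraph{Residues.}
The poles lie at the integers and at the negative half-integers.
Equation~\eqref{eq:rec} relates the expansions about these points to those about
$u=0$ and $u=-\frac12$. For $\mathrm{Re}\,u>-1$ we have
\begin{equation}
U(u)=\frac{\pi^2}{2}-2\int_0^1\frac{\dd\beta}{\beta}\,(1-\beta^2)^u\,\eta\,.
\end{equation}
This gives $U(0)=0$. The substitution $\beta=\tanh(\eta/2)$ gives
$U(-\frac12)=-\pi^2/2$.

With $l_\pm=\ln(1\pm\beta)$, the first two derivatives at $u=0$ involve
$\eta\ln z=l_+^2-l_-^2$ and $\eta\ln^2z=\frac43(l_+^3-l_-^3)-\frac13\eta^3$. The
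integrals of $l_+^2$, $l_-^2$, $l_-^3$ and $\eta^3$ against $\dd\beta/\beta$ are
$\zeta_3/4$, $2\zeta_3$, $-\pi^4/15$ and $\pi^4/8$. The last one needed is
\begin{equation}
\int_0^1\frac{\dd\beta}{\beta}\,l_+^3=\frac{\pi^4}{15}+\frac{\pi^2}{4}\ln^22
-\frac14\ln^42-\frac{21}{4}\zeta_3\ln2-6\Li_4\!\big(\tfrac12\big)\,.
\end{equation}
We obtain
\begin{equation}
Y(u)=\frac72\zeta_3\,u+\Big(\frac{B_4}{2}-\frac{\pi^4}{10}\Big)u^2+\dots\,,\qquad
J(u)=-2\zeta_3u^2+\frac{\pi^4}{15}u^3+\dots\,.
\end{equation}
These terms suffice for all residues. The expansions that lead to
eqs.~\eqref{eq:small} and~\eqref{eq:large} are
\begin{align}\label{eq:laurent}
N_2(2+\delta)&=\tfrac{449}{300}
+\big(\tfrac{147}{64}\zeta_3-\tfrac{5663}{2000}\big)\delta+\dots\,,\nn
N_2(1+\delta)&=\tfrac{41}{27}
+\big(\tfrac{77}{24}\zeta_3-\tfrac{34}{9}\big)\delta+\dots\,,\nn
N_2(\delta)&=\tfrac34+\big(3\zeta_3-\tfrac58\big)\delta
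+\big(B_4-\tfrac{\pi^4}{15}+\tfrac{25}{8}\zeta_3-\tfrac{37}{16}\big)\delta^2
+\dots\,,\nn
N_2(-\tfrac12+\delta)&=
\big(\tfrac{79}{18}-\tfrac83\ln2-\tfrac{13\pi}{12}\big)\delta^{-1}+\dots\,,\nn
N_2(-1+\delta)&=\tfrac92+\tfrac92\delta+\dots\,,\nn
N_2(-\tfrac32+\delta)&=\big(\tfrac53-\tfrac{7\pi}{8}\big)\delta^{-1}+\dots\,,\nn
N_2(-2+\delta)&=3\delta^{-1}+\tfrac{19}{4}
+\big(\tfrac{197}{24}-2\zeta_3\big)\delta
+\big(\tfrac{2207}{144}-\tfrac{41}{3}\zeta_3+\tfrac{2\pi^4}{45}
-\tfrac23B_4\big)\delta^2+\dots\,,\nn
N_2(-\tfrac52+\delta)&=\big(\tfrac{3\pi}{32}-\tfrac{11}{10}\big)\delta^{-1}+\dots\,.
\end{align}

\section{Results for the soft terms}
\label{app:soft}

The polarization is needed in $d$ dimensions only at zero momentum and at zero
mass. We write
\begin{equation}
P_l^f(0)=\delta_l-A_l\Big(\frac{\mu^2}{m_f^2}\Big)^{l\eps}\,,\qquad
P_l^0=\delta_l-\tilde A_l\Big(\frac{\mu^2}{k^2}\Big)^{l\eps}\,,
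\end{equation}
with the counterterms $\delta_1=1/(3\eps)$ and $\delta_2=1/(8\eps)$. The
coefficients are
\begin{align}
A_1&=\frac{e^{\gamma_E\eps}\,\Gamma(\eps)}{3}\,,\qquad
\tilde A_1=\frac{2e^{\gamma_E\eps}\,\Gamma(\eps)\,\Gamma^2(2-\eps)}{\Gamma(4-2\eps)}\,,
\qquad
A_2=e^{2\gamma_E\eps}\,\Gamma^2(\eps)\,
\frac{\eps\,(1+7\eps-4\eps^3)}{4(2-\eps)(1-4\eps^2)}\,,\nn
\tilde A_2&=\frac{1}{8\eps}+\frac{55}{48}-\zeta_3
+\eps\Big(\frac{1711}{288}-\frac{\pi^2}{48}-\frac{19}{6}\zeta_3
-\frac{\pi^4}{60}\Big)+\mathcal O(\eps^2)\,.
\end{align}
Here $A_2$ is the $C_F$ term of eqs.~(2.1) and~(2.2) of ref.~\cite{GHHS},
rewritten in terms of the pole mass. For a massless loop, eq.~\eqref{eq:K} gives
\begin{equation}
V_X(0)=\delta_2\,e^{\eps\Lm}K_X(\eps)-\tilde A_2\,e^{3\eps\Lm}K_X(3\eps)\,.
\end{equation}
For $X=m$ this shows that the standard expansion of $\tilde A_2$ quoted above is
equivalent to the value of $V_m(0)$ in eq.~\eqref{eq:Vm}. For $X=Q$ it gives
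eq.~\eqref{eq:VQ0}.

\paragraph{One massive loop.}
Set $\mu=m_f$. For $\tau\to0$ we have $D_l\to-A_l+\tilde A_l\tau^{-l\eps}$. We
subtract this asymptote on $0<\tau<1$ and integrate it exactly. The remaining
integral converges at $\eps=0$. There the asymptote is a polynomial in
$\ln\tau$, which contributes only pure poles to the Mellin transform. The
remaining integral is therefore the constant Laurent coefficient of
$\widehat D_l(u)$ at $u=0$, and
\begin{equation}
\cS[D_l]=w_0\Big[\frac{A_l}{\eps}-\frac{\tilde A_l}{(l+1)\eps}
+\widehat D_l(u)\big|_{u^0}\Big]+\mathcal O(\eps)\,.
\end{equation}
Near $u=0$, $\widehat D_l=N_l(u)\,[1+2\zeta_3u^3+\dots]/(3u^2)$. For $l=2$,
eq.~\eqref{eq:laurent} then gives eq.~\eqref{eq:S2}. For $l=1$ we find
\begin{align}
\widehat D_1(u)&=\frac{1}{3u^2}-\frac{5}{9u}+\frac{28}{27}
+\Big(\frac23\zeta_3-\frac{164}{81}\Big)u+\dots\,,\label{eq:D1hat}\\
\cS[D_1]&=\frac{1}{8\eps^2}-\frac{1}{6\eps}+\frac{13}{36}+\frac{\pi^2}{48}\,.
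\label{eq:S1}
\end{align}
Together with eq.~\eqref{eq:IQ}, this reproduces the small-$x$ expansion of the
two-loop function $Z_Q^{FM}$ in ref.~\cite{Bekavac} through $x^3$.

\paragraph{Two massive loops.}
An equivalent two-scale vacuum integral occurs in refs.~\cite{BekavacHL,GHHS}.
We evaluate it here in the form needed for eq.~\eqref{eq:S11}. Set
$\mu^2=m_fm_g$ and $\tau=k^2/\mu^2$. The same subtraction gives
\begin{align}\label{eq:S11a}
\cS[D_1^fD_1^g]&=w_0\Big[\frac1\eps\Big(A_1\tilde A_1\cosh(\eps\,l_r)-A_1^2
-\frac13\tilde A_1^2\Big)+T(s)\big|_{s^0}\Big]+\mathcal O(\eps)\,,\nn
T(s)&=\int\frac{\dd u}{2\pi i}\,\widehat D_1(u)\,\widehat D_1(s-u)\,r^{s-2u}\,,
\qquad \mathrm{Re}\,s<\mathrm{Re}\,u<0\,.
\end{align}
Move the contour to the left across the double pole at $u=s$. By
eq.~\eqref{eq:D1hat}, the constant term of its residue is
\begin{equation}\label{eq:T1}
-\frac{8}{81}+\frac29\zeta_3-\frac{31}{81}l_r-\frac{5}{27}l_r^2-\frac{2}{27}l_r^3\,.
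\end{equation}
In the remaining integral we may set $s=0$. We then have
$\widehat D_1(u)\widehat D_1(-u)=\varphi(u)\,\pi^3\cos\pi u/\sin^3\pi u$, with
\begin{align}
\varphi(u)&=\frac{1-u^2}{u(1-4u^2)(9-4u^2)}\nn
&=\frac{1}{9u}-\frac{3}{32}\Big(\frac{1}{2u-1}+\frac{1}{2u+1}\Big)
-\frac{5}{288}\Big(\frac{1}{2u-3}+\frac{1}{2u+3}\Big)\,.
\end{align}
The cosine cancels the poles at the half-integers. For $r\le1$, the triple poles
at the negative integers give
\begin{align}\label{eq:T2}
-\frac12\sum_{n=1}^\infty\frac{\dd^2}{\dd n^2}\big[\varphi(n)\,r^{2n}\big]
={}&-\frac49H_++\frac{3}{16}\Big[\Big(r+\frac1r\Big)H_--h_1\Big]\nn
&+\frac{5}{144}\Big[\Big(r^3+\frac{1}{r^3}\Big)H_-+r^2h_{-1}
-\frac{h_1}{r^2}-h_3\Big]\,.
\end{align}
Here $h_j=l_r^2/j-2l_r/j^2+2/j^3$, so that $h(\pm r)=\sum_{j\ge1}(\pm r)^jh_j$.
The sum of eqs.~\eqref{eq:T1} and~\eqref{eq:T2} is $T|_{s^0}$. Inserting it into
eq.~\eqref{eq:S11a} and expanding in $\eps$ gives eq.~\eqref{eq:S11}.

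\section{Results for a massless external fermion}
\label{app:massless}

The derivation of eq.~\eqref{eq:master} does not use $M>0$. It therefore also
holds for the on-shell wave-function constant $Z_q$ of a massless fermion, with
the QCD coefficients of refs.~\cite{BekavacHL,GHHS}. The kernel is now the
$t\to\infty$ limit of $w_Q$. The residue of $K_m$ at $s=0$ gives
$w_m(\infty)=-2w_0/(2-\eps)$, and eq.~\eqref{eq:wQ} then gives
$w_Q(\infty)=\eps\,w_0/(2-\eps)$. Massless insertions are scaleless, so
\begin{align}
V_q&=\frac{\eps}{2-\eps}\,\cS[D_2^f]
=\frac{1}{32}\Big(\frac1\eps+\frac{15}{2}+4\zeta_3+3\ln\frac{\mu^2}{m_f^2}\Big)\,,\nn
\Omega_q&=\frac{\eps}{2-\eps}\,\cS[D_1^fD_1^g]\,.
\end{align}
The first line agrees with the $e_Q^2n_hC_F$ term of $Z_q$ in ref.~\cite{Chen}.
At $m_f=m_g$, the second agrees with the difference of the $C_Fn_h^2$ and
$C_Fn_hn_l$ terms given there.

\end{document}
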